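\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\DDD}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\OOO}{\mathcal O}
\newcommand{\bk}{\Bbbk}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\name}[1]{\textsc{#1}}
\renewcommand{\phi}{\varphi}
\renewcommand{\subset}{\subseteq}
\DeclareMathOperator{\VF}{Vec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\id}{id}

\title[Linear semigroups and derivation-invariant subsets]{Linear semigroups, derivation-invariant subsets, and terms of lowest degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an affine variety over an algebraically closed field of characteristic $0$, and let $\E$ be a linear semigroup of endomorphisms of $X$. \name{Grosshans} and \name{Kraft} proved that the $\E$-orbit of a point is the smallest closed subvariety through that point which is tangent to the vector fields of $\E$. We derive their theorem from a single identity for the lowest term of a polynomial. In an appendix, the same identity shows that tangency and stability are equivalent for all curve-connected closed semigroups.
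\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

This note compares two conditions on a closed subvariety $Y$ of an affine variety $X$: stability under a semigroup of endomorphisms, and tangency to the vector fields of that semigroup. The ground field $\bk$ is algebraically closed and has characteristic $0$. Suppose that $X$ is closed in a vector space $V$, and that $\E\subset\End(X)$ is a semigroup with identity which is a linear subspace of $\Mor(X,V)$. Each $\phi\in\E$ can then be read as a vector field $\xi_\phi$ on $X$, with value $\phi(x)$ at $x$. The main theorem of \name{Grosshans-Kraft} \cite[Theorem~3.8]{GK} says that \emph{the orbit $\E(x)$ is the smallest closed subvariety through $x$ tangent to all $\xi_\phi$}. The two conditions on $Y$ are therefore equivalent.

We give a short proof of the full statement (Theorem~\ref{main.thm}). The orbit $\E(x)$ is a vector space. If a function $f$ is not identically zero on it, then the expansion of $f|_{\E(x)}$ at $x$ begins with a nonzero form $p$ of some degree $m$, and
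\[\tag{$*$}
(\xi_\phi^m f)(x)=m!\,p(\phi(x))\quad\text{for all }\phi\in\E
\]
(Lemma~\ref{lowest.lem}). The right side is nonzero for some $\phi$. The left side is zero if $f$ vanishes on a subvariety through $x$ tangent to $\xi_\phi$. So every subvariety through $x$ tangent to all $\xi_\phi$ contains the orbit. The case of the covariants of a representation follows at once (Corollary~\ref{covariants.cor}).

The proof in \cite{GK} has four ingredients which are not needed here. It shows that radicals of invariant ideals are invariant, in order to intersect invariant subvarieties (Lemma~2.5 there). It uses the semicontinuity of the rank of a space of vector fields (Lemma~2.7). It bounds the dimension of a subvariety from below by that of its tangent spaces on an open set, which rests on the density of smooth points (Lemma~3.5). Finally, it lifts $\E$ from $X$ to $V$. Our argument takes place at the single point $x$ and uses only differentiation of polynomials. In particular, the existence of a smallest invariant subvariety through $x$ is part of the conclusion.

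It is left open in \cite[Section~3.3]{GK} whether the equivalence extends beyond linear semigroups. A version of $(*)$ shows that it holds whenever $\E$ is closed and curve-connected (Theorem~\ref{connected.thm}). This is done in the appendix, on which nothing else depends.

The sets $\E(v)$ for covariants were studied by \name{Lehrer-Springer} \cite{LS} and \name{Panyushev} \cite{Pa}. According to \cite{GK}, their relation to invariant subsets of a vector space goes back to \name{Grosshans-Scheurle-Walcher} \cite[Theorem~3.6]{GSW}. The easy steps (a) and (b) of our proof are as in \cite{GK}; the change is in step (c). Differentiating a term of lowest degree is a classical device: it is the usual way to see that no nonzero proper ideal of $\bk[[u_1,\dots,u_n]]$ is stable under all partial derivatives. For invariant ideals in general see \name{Seidenberg} \cite{Se}. \name{Bonnet} \cite[Section~2]{Bo} describes the minimal invariant subvariety of a foliation by the vanishing of iterated derivatives, and he studies the first derivatives which do not vanish. The appendix is modelled on the familiar computation behind \name{Cartier}'s theorem that group schemes are reduced in characteristic $0$, cf.\ \cite{Oo}. For connected ind-groups its result is due to \name{Furter-Kraft} \cite[Proposition~7.2.6]{FK}.

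\section{Basic material}

\subsection{Invariant subvarieties}
Varieties are reduced, but may be reducible or singular. We regard the vector fields on an affine variety $X$ as the derivations of $\OOO(X)$, and write $\VF(X)$ for the space they form.

\begin{defn}
Let $\DDD\subset\VF(X)$. A closed subvariety $Y\subset X$ is \emph{$\DDD$-invariant} if each $\xi\in\DDD$ satisfies $\xi(y)\in T_yY$ at all points $y\in Y$. If there is a smallest $\DDD$-invariant closed subvariety through $x\in X$, it is denoted by $M(x)$.
\end{defn}

By the definition of the Zariski tangent space, $\xi(y)\in T_yY$ means that $(\xi f)(y)=0$ for all $f$ in the ideal $I(Y)$ of $Y$. Thus invariance says that $\xi I(Y)\subset I(Y)$ for all $\xi\in\DDD$. In that case $\xi$ restricts to a vector field $\xi|_Y$ on $Y$, with $(\xi f)|_Y=\xi|_Y(f|_Y)$.

\subsection{Terms of lowest degree}
Let $W$ be a finite-dimensional vector space. Its tangent spaces are identified with $W$.

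\begin{lem}\label{lowest.lem}
Let $x\in W$ and $h\in\OOO(W)$. Suppose that
\[
h(x+u)=p(u)+(\text{terms of degree}>m\text{ in }u),
\]
where $p$ is homogeneous of degree $m$. Then $(\xi^mh)(x)=m!\,p(\xi(x))$ for every $\xi\in\VF(W)$.
\end{lem}

\begin{proof}
Put $w:=\xi(x)$, and let $\partial_w$ be the derivative in the constant direction $w$. In coordinates $u_i$ centered at $x$ we have $\xi=\partial_w+\sum_i q_i\,\partial/\partial u_i$ with $q_i(0)=0$. The first summand lowers degrees by one, and the second does not lower them. Hence the constant term of $\xi^mh$ is $\partial_w^mp=\frac{d^m}{dt^m}\,p(tw)=m!\,p(w)$.
\end{proof}

\section{Endomorphisms}

\subsection{The vector fields of a linear semigroup}
Let $X$ be an affine variety and $\E\subset\End(X)$ a subsemigroup. As in \cite{GK}, where the vector fields come from the tangent space at $\id$, our semigroups contain $\id$. The \emph{orbit} $\E(x)$ of $x\in X$ is the image of the map $\mu_x\colon\E\to X$, $\phi\mapsto\phi(x)$. A subset of $X$ is \emph{$\E$-stable} if it contains the orbits of all its points.

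\begin{defn}
The semigroup $\E$ is \emph{linear} if, for some closed embedding of $X$ in a finite-dimensional vector space $V$, it is a linear subspace of $\Mor(X,V)$.
\end{defn}

Let $\E$ be linear, and fix such an embedding. For $\phi\in\E$ and $t\in\bk$ we have $\id+t\phi\in\E$, so $x+t\phi(x)\in X$ for all $x\in X$. Differentiation at $t=0$ gives a vector field $\xi_\phi$ on $X$ with
\[
\xi_\phi(x)=\phi(x)\in T_xX\subset V.
\]
We put $\DDD_\E:=\{\xi_\phi\mid\phi\in\E\}$ and $\DDD_\E(x):=\{\xi_\phi(x)\mid\phi\in\E\}$.

This agrees with \cite{GK}, where $\DDD_\E$ consists of the fields $x\mapsto(d\mu_x)_{\id}(A)$ with $A\in T_{\id}\E$. Indeed, $\E$ is a vector space and $\mu_x\colon\E\to V$ is linear, so $T_{\id}\E=\E$ and $(d\mu_x)_{\id}=\mu_x$.

\subsection{Orbits and minimal invariant subvarieties}
From now on $M(x)$ refers to $\DDD=\DDD_\E$.

\begin{thm}[\name{Grosshans-Kraft}]\label{main.thm}
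Let $\E$ be a linear semigroup of endomorphisms of an affine variety $X$, and let $x\in X$.
\begin{enumerate}
\item $M(x)$ exists and equals $\E(x)$.
\item $\E(x)$ is closed in $X$ and isomorphic to a vector space.
\item $T_xM(x)=T_x\E(x)=\DDD_\E(x)$.
\end{enumerate}
Moreover, the $\DDD_\E$-invariant closed subvarieties of $X$ are exactly the $\E$-stable ones, that is, those which are unions of $\E$-orbits.
\end{thm}

\begin{proof}
(a) The orbit $W:=\E(x)$ is the image of the linear map $\mu_x$. So it is a linear subspace of $V$ contained in $X$, and $T_xW=W=\DDD_\E(x)$. It contains $x$ because $\id\in\E$, and it is $\E$-stable because $\E$ is closed under composition.

\smallskip
(b) Let $Y\subset X$ be closed and $\E$-stable. For $y\in Y$ and $\phi\in\E$, all points $y+t\phi(y)$ lie in $Y$, so $\xi_\phi(y)\in T_yY$. Thus $Y$ is $\DDD_\E$-invariant. This applies in particular to $W$.

\smallskip
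(c) Let $Y\subset X$ be closed and $\DDD_\E$-invariant, with $x\in Y$. We claim that $W\subset Y$. If not, some $f\in I(Y)$ has $f|_W\neq0$. Let $p$ be the lowest nonzero homogeneous part of the polynomial $u\mapsto f(x+u)$ on $W$, and let $m$ be its degree. Since $W=\E(x)$, there is a $\phi\in\E$ with $p(\phi(x))\neq0$. By (b), $\xi_\phi$ restricts to $W$, and Lemma~\ref{lowest.lem} gives
\[
(\xi_\phi^mf)(x)=m!\,p(\phi(x))\neq0.
\]
This is impossible, because $\xi_\phi^mf\in I(Y)$ and $x\in Y$.

\smallskip
By (b) and (c), $W$ is the smallest invariant closed subvariety through $x$. This is (1), and (a) gives (2) and (3). The last assertion is (b) together with (c), applied to each point of $Y$.
\end{proof}

\begin{rem}
The characteristic enters only through $m!\neq0$, and the theorem fails in characteristic $\ell>0$. For $\E=\bk\cdot\id$ on $\bk^2$, the field $\xi_{\id}=u\,\partial/\partial u+v\,\partial/\partial v$ sends $v-u^{\ell+1}$ to itself. So the curve $v=u^{\ell+1}$ is invariant, although it is not a cone.
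\end{rem}

\subsection{Covariants}
The following consequence is \cite[Theorem~4.3]{GK}.

\begin{cor}\label{covariants.cor}
Let $V$ be a finite-dimensional representation of an algebraic group $G$. A closed subvariety of $V$ is tangent to all $G$-invariant vector fields on $V$ if and only if every $G$-equivariant endomorphism of $V$ maps it into itself.
\end{cor}

\begin{proof}
The equivariant endomorphisms form a linear semigroup $\E$. A vector field on $V$ is a polynomial map $V\to V$, and the field is $G$-invariant exactly when this map is equivariant. So $\DDD_\E$ is the space of $G$-invariant vector fields, and Theorem~\ref{main.thm} applies.
\end{proof}

\section*{Appendix: Curve-connected ind-semigroups}
\renewcommand{\thesection}{A}\setcounter{thm}{0}

Let $X$ be an affine variety and $\E\subset\End(X)$ a closed subsemigroup containing $\id$, not necessarily linear. We use the ind-variety structure of $\End(X)$ from \cite{FK} in the following form. The semigroup $\E$ is the union of affine varieties $\E_0\subset\E_1\subset\cdots$, each closed in the next, with $\id\in\E_0$. Evaluation $\E_k\times X\to X$ is a morphism, and composition is a morphism from $\E_k\times\E_k$ to some $\E_l$. The space $\DDD_\E$ consists of the vector fields $\xi_A$ given by
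\[
(\xi_Af)(x):=A(f\circ\mu_x),\qquad A\in T_{\id}\E=\textstyle\bigcup_kT_{\id}\E_k.
\]
One calls $\E$ \emph{curve-connected} if any two of its points lie in the image of a morphism from an irreducible curve to some $\E_k$.

\begin{thm}\label{connected.thm}
If $\E$ is curve-connected, then a closed subvariety $Y\subset X$ is $\DDD_\E$-invariant if and only if it is $\E$-stable. Consequently, $M(x)=\overline{\E(x)}$ for all $x\in X$.
\end{thm}

\begin{proof}
Let $x\in Y$ and $f\in I(Y)$, and put $F:=f\circ\mu_x$. If $Y$ is stable, then $F=0$, so $(\xi_Af)(x)=0$ for all $A$. Hence $Y$ is invariant. Conversely, let $Y$ be invariant and suppose that $F\neq0$.

\smallskip
(a) Let $\mm_k\subset\OOO(\E_k)$ be the maximal ideal of $\id$. The function $F$ is not identically zero on some irreducible curve through $\id$, and so it has finite order of vanishing there, by \name{Krull}'s intersection theorem. Hence there is a largest $m$ such that $F|_{\E_l}\in\mm_l^m$ for all $l$. We have $m\geq1$, since $F(\id)=f(x)=0$.

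Fix $k$ with $F|_{\E_k}\notin\mm_k^{m+1}$, and $l\geq k$ such that $m$-fold composition is a morphism $(\E_k)^m\to\E_l$. Choose generators $z=(z_1,\dots,z_r)$ of $\mm_l$ and a form $p$ of degree $m$ with $F|_{\E_l}\equiv p(z)\bmod\mm_l^{m+1}$. The element of $S^m(\mm_k/\mm_k^2)$ defined by $p(z)$ is nonzero, because its image in $\mm_k^m/\mm_k^{m+1}$ is the class of $F$. So there is an $A\in T_{\id}\E_k$ with $p(Az):=p(Az_1,\dots,Az_r)\neq0$.

\smallskip
(b) Consider the function $H:=F(\phi_1\circ\cdots\circ\phi_m)$ on $(\E_k)^m$. Applying $A$ successively in the variables $\phi_1,\dots,\phi_m$ gives $A^{\otimes m}H=(\xi_A^mf)(x)$.

Let $\nn$ be the maximal ideal of the point $(\id,\dots,\id)$. Since $\id$ is the unit of $\E$, the differential of composition at this point is addition. Thus $z_i(\phi_1\circ\cdots\circ\phi_m)\equiv\sum_jz_i(\phi_j)\bmod\nn^2$, and
\[
H\equiv p\bigl(z(\phi_1)+\cdots+z(\phi_m)\bigr)\bmod\nn^{m+1}.
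\]
As $A$ kills $\mm_k^2$, the functional $A^{\otimes m}$ kills $\nn^{m+1}$. As $A$ also kills the constants, only those terms on the right survive in which each $\phi_j$ occurs exactly once. Each monomial of $p$ yields $m!$ such terms, so
\[
(\xi_A^mf)(x)=A^{\otimes m}H=m!\,p(Az)\neq0.
\]
This contradicts $\xi_A^mf\in I(Y)$. Therefore $F=0$ for all $x\in Y$ and $f\in I(Y)$, which means that $Y$ is stable.

\smallskip
The last claim follows, since $\overline{\E(x)}$ is the smallest closed $\E$-stable subset containing $x$.
\end{proof}

Some connectedness assumption is necessary. For $\E=\{\pm\id\}$ on the affine line we have $\DDD_\E=0$, so the point $1$ is invariant but not stable.

\begin{thebibliography}{GSW12}

\bibitem[Bon06]{Bo}
P.~Bonnet, \emph{Minimal invariant varieties and first integrals for algebraic foliations}, arXiv:math/0602274 (2006).

\bibitem[FK18]{FK}
J.-P.~Furter and H.~Kraft, \emph{On the geometry of the automorphism groups of affine varieties}, arXiv:1809.04175 (2018).

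\bibitem[GK20]{GK}
F.~Grosshans and H.~Kraft, \emph{Covariants, derivation-invariant subsets, and first integrals}, \'Epijournal G\'eom. Alg\'ebrique \textbf{4} (2020), Article~13; arXiv:1703.01890.

\bibitem[GSW12]{GSW}
F.~Grosshans, J.~Scheurle and S.~Walcher, \emph{Invariant sets forced by symmetry}, J. Geom. Mech. \textbf{4} (2012), 271--296.

\bibitem[LS99]{LS}
G.~I.~Lehrer and T.~A.~Springer, \emph{A note concerning fixed points of parabolic subgroups of unitary reflection groups}, Indag. Math. (N.S.) \textbf{10} (1999), 549--553.

\bibitem[Oor66]{Oo}
F.~Oort, \emph{Algebraic group schemes in characteristic zero are reduced}, Invent. Math. \textbf{2} (1966), 79--80.

\bibitem[Pan02]{Pa}
D.~I.~Panyushev, \emph{On covariants of reductive algebraic groups}, Indag. Math. (N.S.) \textbf{13} (2002), 125--129.

\bibitem[Sei67]{Se}
A.~Seidenberg, \emph{Differential ideals in rings of finitely generated type}, Amer. J. Math. \textbf{89} (1967), 22--42.

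\end{thebibliography}

\end{document}
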